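\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Bp}{\mathbf{B}^p}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Sharp rates for non-Markovian optimal stopping]{Sharp rates for discrete-type approximations of non-Markovian optimal stopping problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact worst-case rate of the scheme of Le\~ao, Ohashi and Russo for optimal stopping, in which a Brownian motion is observed only when it has moved by $\epsilon$. We first prove a quantitative form of their convergence theorem for Snell envelopes, in any dimension and under a single moment condition. We then consider Lipschitz rewards of path-dependent SDEs driven by fractional Brownian motion, for every $H\in(0,1)$. The error in the optimal value has order $\epsilon^{2H}|\log\epsilon|^{H+1/2}$ if $H\le\frac23$ and $H\neq\frac12$, order $\epsilon$ if $H=\frac12$, and order $\epsilon^{4-4H}$ if $H>\frac23$. For $H>\frac12$, the errors of the Snell envelope and of the stopping rule have order $\epsilon^{2-2H}$. All these bounds are attained.
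\end{abstract}
\maketitle

\section{Introduction}

Let $Z$ be a continuous process adapted to the filtration $\mathbb F=(\F_t)$ of a Brownian motion $B$. The problem of stopping $Z$ before time $1$ with the largest expected reward is governed by the Snell envelope
\[
S(t)=\esssup_{t\le\tau\le1}\E[Z(\tau)\,|\,\F_t].
\]
For diffusions, $S(0)$ can be approximated by imbedding a random walk in $B$. With $n$ steps this gives errors of order $n^{-1/4}$, up to logarithms \cite{BDG,Kifer}. When the state is driven by a fractional Brownian motion (FBM) $B_H$, no finite-dimensional Markov state is available. Such problems have been treated with neural networks \cite{BCJ} and with signatures \cite{BHRS}.

Le\~ao, Ohashi and Russo \cite{LOR}, building on \cite{LOSi}, record only the times and directions in which a coordinate of $B$ has moved by $\epsilon=\epsilon_k$. Dynamic programming on this \emph{skeleton} produces a process $S^k$, a value $V^k_0$ and a stopping time $\tau^k$. Their main theorem states that $\E\sup_t|S^k(t)-S(t)|\to0$ if the discrete rewards converge in $L^p$ for some $p>1$ and the suprema of $Z$ and $S$ have all moments. For the value they state rates close to $\epsilon^{1/2}$ for Brownian SDEs, and close to $\epsilon^{2-2H}$ for SDEs driven by FBM with $H>\frac12$. For $H<\frac12$, Ohashi and de Souza \cite{OS} approximate $B_H$ on the skeleton with any exponent below $H$. Their approximation underlies the later work on stochastic control \cite{LOSS,LOSo}. We know of no lower bounds for these schemes.

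The goal of this paper is to find the true size of the errors. Theorem \ref{thm:main} shows that, up to a constant and to the error in the reward, $S^k$ is as close to $S$ as any step process on the skeleton can be. Only one moment of order $p>1$ is needed. The proof in \cite{LOR} rests on an identity which does not hold in general (Remark \ref{rem:false}). We replace it by a delay argument, related to the delayed causal couplings of \cite{BBPSZ}.

We then treat both examples of \cite{LOR}, for all $H\in(0,1)$. Put $\ell=\log(1/\epsilon)$. Proposition \ref{prop:BM} and Theorems \ref{thm:upper} and \ref{thm:lower} give, with the supremum taken over Lipschitz data,
\begin{equation}\label{eq:rates}
\sup|V^k_0-S(0)|\asymp
\begin{cases}
\epsilon^{2H}\ell^{H+1/2},&0<H\le\frac23,\ H\ne\frac12,\\
\epsilon,&H=\frac12,\\
\epsilon^{4-4H},&\frac23<H<1.
\end{cases}
\end{equation}
Here the scheme is run for $\epsilon^{-2}+\epsilon^{-1}\ell$ steps instead of $\epsilon^{-2}$. Section \ref{sec:steps} gives the exact order without the extra steps. For $H\le\frac12$ and for $H\ge\frac23$, the exponent in \eqref{eq:rates} is twice the earlier one. The worst-case uniform error of the Snell envelope has order $\epsilon^{2H}\ell^{H+1/2}$ for $H<\frac12$ and $\epsilon^{2-2H}$ for $H>\frac12$. In the latter range, no stopping rule based on the skeleton can guarantee a loss of smaller order than $\epsilon^{2-2H}$.

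For $H>\frac12$ the value therefore converges faster than any pathwise estimate can show. The reason is as follows. The error in $B_H$ is essentially a centered random multiple of $t^{2H-1}$, of size $\epsilon^{2-2H}$, created by the first few steps. Although the reward is only Lipschitz, the value function turns out to be almost affine in this direction (Lemma \ref{lem:affine}). We view the value as a function of the conditional mean of the path, as in Viens and Zhang \cite{VZ}, and remove the error one dyadic time scale at a time, in the manner of Lindeberg.

Section \ref{sec:prelim} describes the skeleton. Section \ref{sec:main} states the abstract results and Section \ref{sec:proofs} proves them. Section \ref{sec:examples} contains the sharp rates. The approximation of FBM is proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

Let $B=(B^1,\dots,B^d)$ be a Brownian motion on $[0,\infty)$ with augmented filtration $\mathbb F$. We write $\|f\|_\infty=\sup_{[0,1]}|f|$, $\|\cdot\|_p$ for the norm of $L^p(\Prob)$, and $\|Z\|_{\Bp}=\|\,\|Z\|_\infty\|_p$. The levels $\epsilon=\epsilon_k\in(0,1/e]$ tend to $0$. The constants $c,C$ and those implied by $\lesssim$ do not depend on $k$.

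Set $T^j_0=0$ and
\[
T^j_n=\inf\{t>T^j_{n-1}:|B^j(t)-B^j(T^j_{n-1})|=\epsilon\},\qquad A^j(t)=B^j(T^j_n)\ \text{ on }[T^j_n,T^j_{n+1}).
\]
The \emph{pieces} $B^j-B^j(T^j_{n-1})$ on $[T^j_{n-1},T^j_n]$ are i.i.d. Each has a duration distributed as $\epsilon^2\xi$, where $\xi$ is the exit time from $(-1,1)$, and an independent symmetric sign. Recall that $\E\xi=1$. Let $0=T_0<T_1<\cdots$ list all the times $T^j_n$, and put
\[
\G_n=\sigma(A(\cdot\wedge T_n)),\qquad \bar t=\max\{T_n:T_n\le t\},\qquad \Delta_k=\sup_{t\le1}(t-\bar t).
\]
Let $\mathcal P^k$ be the class of processes on $[0,1]$ which are equal on each $[T_n,T_{n+1})$ to a $\G_n$-measurable variable. For a finite stopping time $\tau$, let $\tau^j$ be the first jump time of $A^j$ strictly after $\tau$.

\begin{lemma}\label{lem:mesh}
For $x\ge0$, $p\ge1$ and $t\le1$,
\begin{equation}\label{eq:mesh}
\Prob(\tau^j-\tau>x\epsilon^2\,|\,\F_\tau)\le Ce^{-cx},\qquad\|t-\bar t\|_p\lesssim\epsilon^2,\qquad\|\Delta_k\|_p\lesssim\epsilon^2\ell .
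\end{equation}
If $d=1$ and $m\le2\epsilon^{-2}$, then $\Prob(T_m\le m\epsilon^2-x\epsilon)\le e^{-cx^2}$.
\end{lemma}

\begin{proof}
On the first event, $B^j$ stays in an interval of length $2\epsilon$ during a time $x\epsilon^2$. This gives the first two bounds. A union bound over a grid of mesh $x\epsilon^2$, $x\ge1$, gives $\Prob(\Delta_k>2x\epsilon^2)\le C\epsilon^{-2}e^{-cx}$, hence the third. The last assertion is Chernoff's bound, with $\E e^{-u\xi}\le\exp(-u+u^2\E\xi^2/2)$.
\end{proof}

We use the following classical facts \cite[Appendix D]{KS}. If $Z$ is continuous and adapted and $\E\|Z\|_\infty<\infty$, then $S$ is a continuous supermartingale. For every stopping time $\sigma\le1$, the time $\tau=\inf\{t\ge\sigma:S(t)=Z(t)\}$ is optimal from $\sigma$ on, and $S$ is a martingale on $[\sigma,\tau]$.

\section{Error bounds for the Snell envelope and near optimal stopping times}\label{sec:main}

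Fix an integrable discrete reward $Z^k\in\mathcal P^k$ and a number of steps $m$. The scheme of \cite{LOR} is
\[
Z^k_n=Z^k(T_n\wedge1),\qquad S^k_m=Z^k_m,\qquad S^k_n=\max\{Z^k_n,\E[S^k_{n+1}|\G_n]\}\quad(n<m).
\]
Put $S^k(t)=S^k_{n\wedge m}$ on $[T_n,T_{n+1})$ and $V^k_0=S^k_0$. Put $\tau^k=T_n\wedge1$, where $n$ is the first index with $S^k_n=Z^k_n$. Then $V^k_0=\E Z^k(\tau^k)$.

\begin{remark}\label{rem:false}
Proposition 3.1 of \cite{LOR} asserts that the optimal value of $Z^k$ is unchanged when all $\mathbb F$-stopping times are allowed. Take $d=1$ and $Z^k=A$. The value on the skeleton is $0$. But $\tau=T_1\wedge\inf\{t:B(t)=-\epsilon/2\}\wedge1$ gives $A(\tau)\ge0$ and $\E A(\tau)>0$.
\end{remark}

An $\mathbb F$-stopping time can, however, be imitated on the skeleton after a short delay.

\begin{proposition}\label{prop:delay}
Let $n\le m$, and let $\tau$ be an $\mathbb F$-stopping time with $T_n\wedge1\le\tau\le1$. Define $\hat n$ by $T_{\hat n}=\max_j\tau^j$. Then
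\[
\E[Z^k_{\hat n\wedge m}\,|\,\G_n]\le S^k_n\quad\text{on }\{T_n\le1\}.
\]
The number $\nu$ of times $T_i$ in $(\tau,T_{\hat n}]$ satisfies $\E[\nu^q|\F_\tau]\le C(q,d)$ for every $q\ge1$.
\end{proposition}

\begin{theorem}\label{thm:main}
Let $p>1$, and let $Z$ be continuous and adapted with $\|Z\|_{\Bp}<\infty$. Put
\[
\Theta=\|Z^k(\cdot\wedge T_m)-Z\|_\infty,\qquad\dist_k(S)=\inf_{W\in\mathcal P^k}\|W-S\|_{\Bp}.
\]
There is $C=C(p,d)$ such that:
\begin{enumerate}
\item[(a)] $|V^k_0-S(0)|+\big(S(0)-\E Z(\tau^k)\big)\le C\|\Theta\|_p$;
\item[(b)] $\dist_k(S)\le\|S^k-S\|_{\Bp}\le C\big(\|\Theta\|_p+\dist_k(S)\big)$;
\item[(c)] if $d=1$, then $\|S^k-S\|_{\Bp}\le C\|\Theta\|_p+\|\sup_{t\le1}|S(t)-S(\bar t)|\,\|_p$.
\end{enumerate}
If $\|Z^k-Z\|_{\Bp}\to0$ and $m\ge d\lceil\epsilon^{-2}\rceil$, then $\|S^k-S\|_{\Bp}\to0$.
\end{theorem}

\section{Proofs of Proposition \ref{prop:delay} and Theorem \ref{thm:main}}\label{sec:proofs}

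\begin{proof}[Proof of Proposition \ref{prop:delay}]
Let $\rho_i^j$ be the last time $T^j_l$ in $[0,T_i]$, and let $\rho_i=\min_j\rho^j_i$. Then
\[
\{\hat n\le i\}=\{\tau<\rho_i\}=\bigcup_{q\in\mathbb Q_+}\{\tau\le q<\rho_i\}.
\]
Since $\tau$ is a stopping time, this event is determined, up to a null set, by the pieces completed by time $T_i$. Given $\G_\infty$, the pieces are independent, and the law of each depends only on its own duration and sign. Hence $\Prob(\hat n\le i|\G_\infty)$ is $\G_i$-measurable. On $\{T_n\le1\}$ we have $\hat n>n$. As $(S^k_i)$ is a supermartingale dominating $(Z^k_i)$,
\[
\E[Z^k_{\hat n\wedge m}-S^k_n|\G_n]\le\sum_{i=n}^{m-1}\E\big[(S^k_{i+1}-S^k_i)\,\Prob(\hat n>i|\G_\infty)\,\big|\,\G_n\big]\le0 .
\]

If $\nu>dl$, then either $T_{\hat n}-\tau>al\epsilon^2$, or for some $j$ the $l$ pieces following $\tau^j$ last at most $al\epsilon^2$ in total. Given $\F_\tau$, these events have probability at most $Cde^{-cal}$ and $d(e^a\E e^{-\xi})^l$. For small $a>0$ both decay exponentially in $l$.
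\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $\|\Theta\|_p<\infty$. Fix $q\in(1,p)$. We claim that on $\{T_n\le1\}$,
\begin{equation}\label{eq:compare}
\big|S^k_{n\wedge m}-\E[S(T_n)|\G_n]\big|\le C\,\E[\Theta^q|\G_n]^{1/q}.
\end{equation}
If $n>m$, this holds because $|Z(u)-Z^k_m|\le\Theta$ for all $u\in[T_m,1]$. Let $n\le m$. The optimal discrete rule from step $n$ defines an $\mathbb F$-stopping time, so $S^k_n\le\E[S(T_n)+\Theta|\G_n]$. Conversely, let $\tau$ be optimal for $Z$ from $T_n\wedge1$ on. Since $Z$ is continuous, the jumps of $Z^k(\cdot\wedge T_m)$ are at most $2\Theta$. Thus
\[
Z(\tau)\le Z^k_{\hat n\wedge m}+(1+2\nu)\Theta .
\]
Proposition \ref{prop:delay} and the conditional H\"older inequality give \eqref{eq:compare}.

The case $n=0$, together with $\E Z(\tau^k)\ge V^k_0-\E\Theta$, proves (a). For $W\in\mathcal P^k$ we have $|\E[S(T_n)|\G_n]-W(T_n)|\le\E[\|S-W\|_\infty|\G_n]$ on $\{T_n\le1\}$. By \eqref{eq:compare} and Doob's inequality, $\|S^k-W\|_{\Bp}\le C(\|\Theta\|_p+\|S-W\|_{\Bp})$. This proves (b).

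If $d=1$, the pieces after $T_n$ are independent of $\F_{T_n}$. So $(S^k_n)$ is also the Snell envelope of $(Z^k_n)$ in the filtration $(\F_{T_n})$, for which $\hat n$ is a stopping time. Hence \eqref{eq:compare} holds with $\F_{T_n}$ in place of $\G_n$, and (c) follows.

For the last assertion, $T_m\ge\min_jT^j_{\lceil\epsilon^{-2}\rceil}\to1$ in probability. By dominated convergence, $\|\Theta\|_p\to0$. It remains to see that $\dist_k(S)\to0$. The process $S$ is continuous, and $\|S\|_{\Bp}<\infty$ by Doob's inequality. It is therefore the $\Bp$-limit of its linear interpolations on uniform grids $(t_i)$, delayed by one grid step. These have the form $S(0)+\sum_i\phi_i(t)\zeta_i$, where $\phi_i$ is Lipschitz and vanishes on $[0,t_i]$, and $\zeta_i\in L^p(\F_{t_i})$. Approximate each $\zeta_i$ by a bounded Lipschitz function $f_i$ of finitely many values of $B$ on $[0,t_i]$. Then $S(0)+\sum_i\phi_i(\bar t)f_i(A)$ belongs to $\mathcal P^k$ and differs from $S(0)+\sum_i\phi_i(t)f_i(B)$ by $O(\epsilon+\Delta_k)$.
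\end{proof}

\section{Sharp rates for non-Markovian optimal stopping problems}\label{sec:examples}

From now on $d=1$. Until Section \ref{sec:steps} we take $m=\lceil\epsilon^{-2}+\epsilon^{-1}\ell\rceil$. By Lemma \ref{lem:mesh}, $\Prob(T_m\le1)\le e^{-c\ell^2}$, which is smaller than any power of $\epsilon$.

\medskip
\noindent\textbf{Assumption (L).} The initial value satisfies $|x|\le L$. Each of the functionals $G=\alpha,\sigma,F$, defined for $t\in[0,1]$ and c\`adl\`ag $\omega$, satisfies $|G(0,0)|\le L$ and
\[
|G(t,\omega)-G(t',\omega')|\le L\big(\|\omega(\cdot\wedge t)-\omega'(\cdot\wedge t')\|_\infty+|t-t'|^H\big).
\]

\smallskip
This covers the hypotheses of \cite{LOR}, and the drift need not be bounded. The rewards are $Z(t)=F(t,X)$ and $Z^k(t)=F(\bar t,X^k)$, where $X^k$ is the Euler scheme on the skeleton. Constants depend only on $H$, $L$ and the order of the moment considered. Two rewards satisfying (L) with $L=2$ will serve for lower bounds:
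\[
F_1(t,\omega)=\sup_{0<s\le t}|\omega(s)-\omega(s-)|,\qquad F_2(t,\omega)=\int_0^t(1+\cos\omega(s))\,ds .
\]

\subsection{SDEs driven by Brownian motion}
Let $H=\frac12$ and
\begin{align*}
X(t)&=x+\int_0^t\alpha(s,X)\,ds+\int_0^t\sigma(s,X)\,dB(s),\\
\tilde X(t)&=x+\int_0^t\alpha(\bar s,X^k)\,ds+\int_0^t\sigma(\bar s,X^k)\,dB(s),\qquad X^k(t)=\tilde X(\bar t).
\end{align*}

\begin{proposition}\label{prop:BM}
Under (L), $|V^k_0-S(0)|+\big(S(0)-\E Z(\tau^k)\big)\lesssim\epsilon$. For $X=B$ and $F=F_1$ we have $V^k_0-S(0)\ge c\epsilon$.
\end{proposition}

\begin{proof}
The Burkholder--Davis--Gundy and Gronwall inequalities give $\|X^k\|_{\mathbf B^4}\lesssim1$. Both $\|\tilde X-X^k\|_\infty$ and the largest jump $F_1(1,X^k)$ are $\lesssim(1+\|X^k\|_\infty)(\epsilon+\Delta_k)$, hence $O(\epsilon)$ in $L^2$. Therefore
\[
\E\sup_{s\le t}|X-X^k|^2\lesssim\epsilon^2+\int_0^t\E\Big[\sup_{u\le s}|X-X^k|^2+(s-\bar s)\Big]ds ,
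\]
and $\|X-X^k\|_{\mathbf B^2}\lesssim\epsilon$ by \eqref{eq:mesh}. Since $\tau^k$ is a skeleton time or $1$,
\[
|Z(\tau^k)-Z^k(\tau^k)|\lesssim\|X-X^k\|_\infty+(1-\bar1)^{1/2}.
\]
So $V^k_0\le\E Z(\tau^k)+C\epsilon\le S(0)+C\epsilon$. If $\tau$ is optimal for $Z$, then on $\{T_m>1\}$,
\[
|Z(\tau)-Z^k_{\hat n\wedge m}|\lesssim\|X-X^k\|_\infty+F_1(1,X^k)+(T_{\hat n}-\tau)^{1/2}+(1-\bar1)^{1/2}.
\]
Proposition \ref{prop:delay} and \eqref{eq:mesh} give $S(0)\le V^k_0+C\epsilon$. In the example, $S(0)=0$ and $V^k_0\ge\epsilon\,\Prob(T_1\le1)$.
\end{proof}

\subsection{SDEs driven by fractional Brownian motion}
Let $H\in(0,1)\setminus\{\frac12\}$. We use the Molchan--Golosov representation $B_H(t)=\int_0^tK(t,s)\,dB(s)$; see \cite{DU}. Here $K(t,s)=0$ for $s\ge t$, and for $s<t$,
\[
K(t,s)=s^{H-\frac12}\mathsf k(t/s),\qquad\mathsf k'(z)=c_Hz^{H-\frac12}(z-1)^{H-\frac32},\qquad c_H\ne0 .
\]
If $H>\frac12$, then $c_H>0$ and $\mathsf k(1+)=0$. In particular, for all $H$,
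\begin{equation}\label{eq:dtK}
\partial_tK(t,s)=c_H(t/s)^{H-\frac12}(t-s)^{H-\frac32}.
\end{equation}
Let $\hat A=A$ if $H>\frac12$, which gives the scheme of \cite{LOR}. If $H<\frac12$, let $\hat A$ be the linear interpolation of $A$ between the times $T_n$; this is a variant of the scheme of \cite{OS}. Define
\begin{gather*}
X(t)=x+\int_0^t\alpha(s,X)\,ds+B_H(t),\\
B^k_H(t)=\int_{(0,\bar t]}K(\bar t,s)\,d\hat A(s),\qquad X^k(t)=x+\int_0^{\bar t}\alpha(\bar s,X^k)\,ds+B^k_H(t),
\end{gather*}
and put $\delta_k=\epsilon^{2H}\ell^{H+1/2}$.

\begin{theorem}\label{thm:upper}
Under (L), for every $p>1$,
\begin{gather}
|V^k_0-S(0)|\lesssim\delta_k+\epsilon^{4-4H},\label{eq:weak}\\
\|S^k-S\|_{\Bp}+\big(S(0)-\E Z(\tau^k)\big)\lesssim\delta_k+\epsilon^{2-2H}.\label{eq:strong}
\end{gather}
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $X=B_H$ and let $k$ be large.
\begin{enumerate}
\item[(a)] For $F=F_1$, we have $V^k_0-S(0)\ge c\delta_k$.
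\item[(b)] For $H>\frac12$ and $F=F_2$, we have $V^k_0-S(0)\ge c\epsilon^{4-4H}$.
\item[(c)] For $H>\frac12$ and $F(t,\omega)=\omega(t)$, we have $\dist_k(S)\ge c\epsilon^{2-2H}$.
\item[(d)] For $H>\frac12$ there is $F$, depending on $k$ and satisfying (L) with $L=1$, such that $S(0)-\E Z(\tau)\ge c\epsilon^{2-2H}$ for every $\G_\infty$-measurable $\tau\in[0,1]$.
\end{enumerate}
\end{theorem}

We first isolate the singularity of $K$ at $s=0$. Put
\[
g(t)=\frac{c_H\,t^{2H-1}}{2H-1}\ \text{ if }H>\tfrac12,\qquad g=0\ \text{ if }H<\tfrac12,\qquad J(t,s)=K(t,s)-s^{\frac12-H}g(t).
\]
Then $J(t,s)=s^{H-1/2}\mathsf j(t/s)$. For $i=1,2$, the formula for $\mathsf k'$ gives $|\mathsf j^{(i)}(z)|\lesssim(z-1)^{H-1/2-i}$ on $(1,2]$. It also gives $|\mathsf j|+z|\mathsf j'|+z^2|\mathsf j''|\lesssim1$ on $[2,\infty)$; for $H>\frac12$ this uses the cancellation $\mathsf j'(z)=O(z^{2H-3})$. Hence every partial derivative $\partial^iJ$ of order $i\in\{1,2\}$ satisfies
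\begin{equation}\label{eq:J1}
|\partial^iJ(t,s)|\lesssim\min(s,t-s)^{H-\frac12-i},\qquad0<s<t .
\end{equation}
If $H>\frac12$, then $J(t,\cdot)$ is continuous, and for all $s\neq t$,
\begin{equation}\label{eq:J2}
|J(t,s)|\lesssim s^{H-\frac12},\qquad|\partial_sJ(t,s)|\lesssim s^{H-\frac32}+|t-s|^{H-\frac32}.
\end{equation}

We also need a modulus of continuity. Suppose that $\zeta$ is continuous and $\|\zeta(t)-\zeta(s)\|_q\le C\sqrt q\,|t-s|^H$ for all $q\ge2$. By the Garsia--Rodemich--Rumsey inequality \cite[Appendix A]{FV},
\[
|\zeta(t)-\zeta(s)|\le\Gamma\,|t-s|^H\sqrt{\log(e/|t-s|)},
\]
where all moments of $\Gamma$ are bounded in terms of $C$ and $H$. Together with \eqref{eq:mesh}, this gives
\begin{equation}\label{eq:modulus}
\big\|\sup_{t\le1}|\zeta(t)-\zeta(\bar t)|\big\|_p\lesssim\delta_k .
\end{equation}

The next result is proved in the Appendix.

\begin{proposition}\label{prop:fbm}
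There is a centered random variable $N$, equal to $0$ if $H<\frac12$, with the following properties. Put $M(t)=\E[N|\F_t]$. For all $p\ge1$ and $t\in[\epsilon^2,1]$,
\[
\|B_H-B^k_H-Ng\|_{\Bp}\lesssim\delta_k,\qquad\|N\|_p\lesssim\epsilon^{2-2H},\qquad\|N-M(t)\|_p\lesssim\epsilon^2t^{-H}.
\]
For $H>\frac12$ one can take $N=(H-\frac12)\int_0^\infty s^{-\frac12-H}(B(s)-A(s))\,ds$.
\end{proposition}

\subsection{Proof of the bound \eqref{eq:strong}}
For a c\`adl\`ag path $y$, let $X^y$ solve $X^y=x+\int_0^\cdot\alpha(s,X^y)\,ds+y$, and put $\Phi(t,y)=F(t,X^y)$. Thus $Z(t)=\Phi(t,B_H)$. By Gronwall's lemma, for $s\le t$,
\begin{align}
|\Phi(t,y)-\Phi(t,y')|&\lesssim\sup_{u\le t}|y(u)-y'(u)|,\label{eq:Phi1}\\
|\Phi(t,y)-\Phi(s,y)|&\lesssim\osc_{[s,t]}y+(t-s)^H(1+\|y\|_\infty).\label{eq:Phi2}
\end{align}
Introduce the continuous adapted reward
\[
\hat Z(t)=\Phi\big(t,B_H-M(t)g\big).
\]

We have $X^k=X^y$ for a path $y$ with $\|y-B^k_H\|_\infty\lesssim\Delta_k^H(1+\|B^k_H\|_\infty)$, and $|Z^k(t)-F(t,X^k)|\le L\Delta_k^H$. Hence
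\[
|Z^k(t)-\hat Z(t)|\lesssim\Delta_k^H(1+\|B^k_H\|_\infty)+\|B_H-B^k_H-Ng\|_\infty+g(t)|N-M(t)| .
\]
Apply Doob's inequality on $[0,\epsilon^2]$ and on the intervals $[r,2r]$, $r=2^i\epsilon^2$. The supremum of the last term then has $L^p$ norm $\lesssim\epsilon^{2H}+\sum_r\epsilon^2r^{H-1}\lesssim\epsilon^{2H}$. Since $\{T_m\le1\}$ is negligible, we obtain
\begin{equation}\label{eq:Zhat}
\|Z^k(\cdot\wedge T_m)-\hat Z\|_{\Bp}\lesssim\delta_k,\qquad\|\hat Z-Z\|_{\Bp}\lesssim\epsilon^{2-2H}.
\end{equation}
By Theorem \ref{thm:main}(a) and (c), the bound \eqref{eq:strong} follows from Lemma \ref{lem:modS} below.

For $0\le s\le t\le1$ and $y\in C[0,1]$, define
\[
Y_{s,t}(u)=\int_s^tK(u,r)\,dB(r)\quad(0\le u\le1),\qquad v_t(y)=\sup_{t\le\tau\le1}\E\,\Phi(\tau,y+Y_{t,1}).
\]
By \eqref{eq:Phi1}, $v_t$ is Lipschitz, uniformly in $t$. Let $y$ be an $\F_s$-measurable path with integrable norm. By the independence of Brownian increments, the Snell envelope of $\Phi(\cdot,y+Y_{s,1})$ at time $t\ge s$ is $v_t(y+Y_{s,t})$. In particular, $S(t)=v_t(Y_{0,t})$.

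\begin{lemma}\label{lem:modS}
$\|\sup_{t\le1}|S(t)-S(\bar t)|\,\|_p\lesssim\delta_k+\epsilon^{2-2H}$.
\end{lemma}

\begin{proof}
Let $h=t-s>0$. Put $\varrho=h^H$ if $H<\frac12$ and $\varrho=h^{1/2}t^{1/2-H}$ if $H>\frac12$, so that $h^H\le\varrho$. In this paragraph the constants do not depend on $q\ge2$. The path $Y_{s,t}$ vanishes on $[0,s]$. On $[s,t+h]$ it is a conditional expectation of $B_H-B_H(s)$, so its supremum there has $L^q$ norm $\lesssim\sqrt q\,h^H$. For $u>t+h$, \eqref{eq:dtK} gives
\[
\|Y'_{s,t}(u)\|_q\lesssim\sqrt q\,(u-t)^{H-\frac32}\Big(\int_s^t(u/r)^{2H-1}dr\Big)^{1/2}.
\]
Integrating in $u$, we get $\|Y_{s,t}\|_{\mathbf B^q}\lesssim\sqrt q\,\varrho$. Next,
\begin{gather*}
|S(t)-\E[S(t)|\F_s]|\lesssim\|Y_{s,t}\|_\infty+\E\|Y_{s,t}\|_\infty,\\
0\le S(s)-\E[S(t)|\F_s]\le\E\big[\osc\nolimits_{[s,t]}Z\,\big|\,\F_s\big].
\end{gather*}
With \eqref{eq:Phi2}, this yields $\|S(t)-S(s)\|_q\lesssim\sqrt q\,\varrho$. For $H<\frac12$ we conclude by \eqref{eq:modulus}.

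Let $H>\frac12$, and let $\omega_j$ be the oscillation of $S$ on the cell $[(j-1)\epsilon^2,j\epsilon^2]\cap[0,1]$. Kolmogorov's criterion gives $\|\omega_j\|_q\lesssim\epsilon^{2-2H}j^{1/2-H}$; for $j=1$ we use $\varrho\le h^{1-H}$. For $t$ in the $i$-th cell, $|S(t)-S(\bar t)|\le\sum_{j\le i}\omega_j\one_{E_{ij}}$, where $E_{ij}$ is the event that $(j\epsilon^2,(i-1)\epsilon^2]$ contains no $T_n$. Since $\Prob(E_{ij})\le Ce^{-c(i-j)}$, this sum has $L^q$ norm $\lesssim\epsilon^{2-2H}i^{1/2-H}$. Take $q\ge p$ with $q(H-\frac12)>1$, and add the $q$-th powers over $i$.
\end{proof}

\subsection{Proof of the bound \eqref{eq:weak}}
Theorem \ref{thm:main}(a), applied to $\hat Z$, and \eqref{eq:Zhat} give $|V^k_0-\sup_\tau\E\hat Z(\tau)|\lesssim\delta_k$. If $H<\frac12$, then $\hat Z=Z$ and we are done. Let $H>\frac12$, so that $\epsilon^{2H}\ell\le\delta_k$. It suffices to prove
\begin{equation}\label{eq:goal}
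\big|\sup_\tau\E\hat Z(\tau)-S(0)\big|\lesssim\epsilon^{2H}\ell+\epsilon^{4-4H}.
\end{equation}

For $t\in(0,1]$ and $y\in C[0,1]$, put
\begin{gather*}
|y|_t=\inf_{b\in\mathbb R}\big(|b|\,t^{H-1}+\|y-bg\|_\infty t^{-H}\big),\qquad\lambda_t(y)=1+|y|_t,\\
\kappa(t)=t^{2H-1}\log(e/t)+t^{1-H}.
\end{gather*}
The norm $|\cdot|_t$ decreases with $t$. It satisfies $|g|_t\le t^{H-1}$, $\|y\|_\infty\lesssim|y|_t$ and $\sup_{u\le4t}|y(u)|\lesssim t^H|y|_t$. Integration by parts gives
\[
Y_{0,s}(u)=g(u)\int_0^sr^{\frac12-H}dB(r)+J(u,s)B(s)-\int_0^s\partial_rJ(u,r)B(r)\,dr .
\]
By \eqref{eq:J2}, the last two terms are $\lesssim s^{H-1/2}\sup_{r\le s}|B(r)|$. Using also \eqref{eq:Phi2}, we get for all $p$
\begin{equation}\label{eq:typical}
\big\|\sup_{s\le4t\wedge1}|Y_{0,s}|_t\big\|_p\lesssim1,\qquad\big\|\osc_{[t,4t\wedge1]}\Phi(\cdot,y+Y_{t,1})\big\|_p\lesssim t^H\lambda_t(y).
\end{equation}
The map $s\mapsto Y_{0,s}$ is continuous, and $v$ is jointly continuous by \eqref{eq:Phi1} and \eqref{eq:Phi2}. So the description of Snell envelopes through $v$ holds at all times simultaneously.

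\begin{lemma}\label{lem:affine}
There is a number $D$ such that, for all $t\in(0,1]$, $y\in C[0,1]$ and $a\in\mathbb R$,
\begin{equation}\label{eq:affine}
|v_t(y+ag)-v_t(y)-aD|\lesssim|a|\,\kappa(t)\big(\lambda_t(y)+|a|t^{H-1}\big)^2 .
\end{equation}
If $v_t(y)=\Phi(t,y)$, then $|D|\lesssim\kappa(t)\lambda_t(y)^2$.
\end{lemma}

\begin{proof}
Below, $r$ ranges over $\frac12,\frac14,\dots$. Put
\[
h_r(s)=r^{-1}s^{H-\frac12}\one_{[r,2r]}(s),\qquad g_r=\int K(\cdot,s)h_r(s)\,ds,\qquad I_r=\int h_r\,dB .
\]
Since $\int h_r(s)s^{1/2-H}ds=1$, \eqref{eq:J2} gives
\begin{equation}\label{eq:gr}
\|g_r-g\|_\infty\lesssim r^{2H-1},\qquad\|I_r\|_2\lesssim r^{H-1}.
\end{equation}
Let $f$ be Lipschitz and $[r,2r]\subset[s,t]$. By the Cameron--Martin formula,
\begin{equation}\label{eq:CM}
\frac{d}{da}\E f(y+ag_r+Y_{s,t})=\E[f(y+ag_r+Y_{s,t})I_r].
\end{equation}
Define
\[
G_r(y)=\E[v_{2r}(y+Y_{r,2r})I_r],\qquad G_1=0,\qquad e_r(y)=G_r(y)-\E G_{2r}(y+Y_{r,2r}).
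\]
By \eqref{eq:CM}, $|G_r|\lesssim1$. By \eqref{eq:gr}, $G_r$ and $e_r$ are Lipschitz with constants $\lesssim r^{H-1}$.

\smallskip
\emph{Step 1: $|e_r(y)|\lesssim r^{2H-1}\lambda_r(y)$.} This is clear for $r=\frac12$. For $r\le\frac14$, let $\psi(y)=v_{2r}(y)-\E v_{4r}(y+Y_{2r,4r})$. This is the gain from being allowed to stop in $[2r,4r]$. By \eqref{eq:typical}, $0\le\psi(y)\lesssim r^H\lambda_{2r}(y)$. Now
\[
e_r(y)=\E[\psi(y+Y_{r,2r})I_r]+\E[v_{4r}(y+Y_{r,4r})(I_r-I_{2r})].
\]
The first term is $\lesssim r^{2H-1}\lambda_r(y)$ by the Cauchy--Schwarz inequality. By \eqref{eq:CM}, the second is the difference of the derivatives of one Lipschitz function in the directions $g_r$ and $g_{2r}$. It is therefore $\lesssim\|g_r-g_{2r}\|_\infty\lesssim r^{2H-1}$.

\smallskip
\emph{Step 2.} Put $D=\sum_r\E e_r(Y_{0,r})$. By Step 1 the series converges and $|D|\lesssim1$. We claim that for $t\in\{\frac12,\frac14,\dots\}$,
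\begin{equation}\label{eq:GD}
|G_t(y)-D|\lesssim\kappa(t)\lambda^2,\qquad\text{where }\lambda=\lambda_t(y).
\end{equation}
For $r\ge t$ let $P_r(y)=\E e_r(y+Y_{t,r})$. Then $G_t(y)=\sum_{r\ge t}P_r(y)$ and $\E e_r(Y_{0,r})=\E P_r(Y_{0,t})$. In both series, the terms with $r\le t$ contribute $\lesssim t^{2H-1}\lambda$.

Let $r\ge2t$. Write $y=bg+w$ with $|b|\le\lambda t^{1-H}$ and $\|w\|_\infty\le\lambda t^H$. The Lipschitz bound for $e_r$ and \eqref{eq:gr} give
\[
|P_r(y)-P_r(bg_{r/2})|\lesssim r^{H-1}\big(\lambda t^H+|b|r^{2H-1}\big).
\]
For $|a|\le|b|$ we have $|ag_{r/2}|_r\lesssim\lambda$. So \eqref{eq:CM} and Step 1 give
\[
|P_r(bg_{r/2})-P_r(0)|\lesssim|b|\,r^{H-1}r^{2H-1}\lambda .
\]
Thus $|P_r(y)-P_r(0)|\lesssim\lambda^2(t^Hr^{H-1}+t^{1-H}r^{3H-2})$. The sum of these bounds over $r\ge2t$ is $\lesssim\lambda^2\kappa(t)$. Applying this both to $y$ and to $Y_{0,t}$ proves \eqref{eq:GD}.

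\smallskip
\emph{Step 3.} For $t>\frac12$, \eqref{eq:affine} follows from the Lipschitz property of $v_t$. Let $t\le\frac12$, and choose $r$ with $t\le r<2t$. Suppose that $a\mapsto v_t(y+ag)$ has a derivative $v'$ at $0$. It suffices to show that $|v'-D|\lesssim\kappa(t)\lambda^2$, where $\lambda=\lambda_t(y)$. Indeed, this function of $a$ is Lipschitz, and \eqref{eq:affine} then follows by integration along the line.

Let $\zeta=\Phi(\cdot,y+Y_{t,1})$, and let $\tau$ be the first optimal time for $\zeta$ from $t$ on. Evaluating $\tau$ along $B+a\int_0^\cdot h_r$ gives another stopping time. By the Cameron--Martin formula,
\[
v_t(y+ag_r)\ge\E\big[e^{aI_r-a^2\E I_r^2/2}\,\zeta(\tau)\big]=v_t(y)+a\,\E[I_r\zeta(\tau)]+o(a).
\]
Using both signs of $a$ and \eqref{eq:gr}, we find $|v'-\E[I_r\zeta(\tau)]|\lesssim t^{2H-1}$.

Put $\Sigma=v_{2r}(y+Y_{t,2r})$ and $\Xi=(\zeta(\tau)-\Sigma)\one_{\{\tau<2r\}}$. On $\{\tau\ge2r\}$ we have $\E[\zeta(\tau)|\F_{2r}]=\Sigma$. Hence
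\[
\E[I_r\zeta(\tau)]=\E G_r(y+Y_{t,r})+\E[I_r\Xi].
\]
By \eqref{eq:GD}, the first term is within $C\kappa(t)\lambda^2$ of $D$. For the second, note that $\E\Xi=v_t(y)-\E\Sigma\ge0$. Also $\Xi\le\osc_{[t,2r]}\zeta$, because $\Sigma\ge\zeta(2r)$. So $\E|\Xi|\le2\E\Xi^+\lesssim t^H\lambda$ by \eqref{eq:typical}. Trivially $\|\Xi\|_2\lesssim\lambda$. Split the expectation according to whether the Gaussian variable $|I_r|$ exceeds $4\|I_r\|_2\sqrt{\log(e/t)}$. This gives
\[
\E|I_r\Xi|\lesssim t^{H-1}\big(\sqrt{\log(e/t)}\;\E|\Xi|+t^2\|\Xi\|_2\big)\lesssim\kappa(t)\lambda ,
\]
and \eqref{eq:affine} is proved.

Finally, suppose $v_t(y)=\Phi(t,y)$. By \eqref{eq:Phi1},
\[
v_t(y+ag)\ge\Phi(t,y+ag)\ge v_t(y)-C|a|t^{2H-1}.
\]
Compare this with \eqref{eq:affine} and let $a\to0$ from both sides.
\end{proof}

\begin{proof}[Proof of \eqref{eq:goal}]
Let $t_0\in[\epsilon^2,2\epsilon^2)$ be a power of $2$, and let $t_i=2^it_0$, for $t_i\le1$. Write $\lfloor t\rfloor=t_i$ for $t\in[t_i,2t_i)$. The oscillations of $Z$ and $\hat Z$ on $[0,t_0]$ have expectation $\lesssim t_0^H+g(t_0)\epsilon^{2-2H}\lesssim\epsilon^{2H}$. So it suffices to compare $\sup_{\tau\ge t_0}\E\hat Z(\tau)$ with $\E S(t_0)$.

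For $t\in[t_0,1]$ put
\[
\tilde Z(t)=\Phi\big(t,B_H-M(\lfloor t\rfloor)g\big),\qquad U(t)=v_t\big(Y_{0,t}-M(\lfloor t\rfloor)g\big),\qquad U(t_0-)=S(t_0).
\]
On $[t_i,t_{i+1})$, $U$ is the Snell envelope of $\Phi(\cdot,B_H-M(t_i)g)$. Let $\mu_0=\|M\|_\infty$ and $\mu_i=\sup_{t\ge t_{i-1}}|M(t)-M(t_{i-1})|$ for $i\ge1$. Define
\[
\Lambda_i=1+\sup_{t\le2t_i\wedge1}|Y_{0,t}|_{t_i}+t_i^{H-1}\mu_0,\qquad\mathcal E=\sum_i\mu_i\,\kappa(t_i)\Lambda_i^2 .
\]
By Proposition \ref{prop:fbm} and \eqref{eq:typical}, $\|\mu_i\|_p\lesssim\epsilon^2t_i^{-H}$ and $\|\Lambda_i\|_p\lesssim1$. Therefore
\[
\E\mathcal E\lesssim\epsilon^2\sum_i\big(t_i^{H-1}\ell+t_i^{1-2H}\big)\lesssim\epsilon^{2H}\ell+\epsilon^{4-4H}.
\]
By Lemma \ref{lem:affine}, the jump of $U$ at $t_i$ is
\[
-D\big(M(t_i)-M(t_{i-1})\big)+O\big(\mu_i\kappa(t_i)\Lambda_i^2\big),
\]
with the convention $M(t_{-1})=0$. Between its jumps $U$ is a supermartingale. Hence, for every stopping time $\tau\in[t_0,1]$,
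\begin{equation}\label{eq:U}
\E U(\tau)\le\E S(t_0)-D\,\E M(\lfloor\tau\rfloor)+C\,\E\mathcal E .
\end{equation}
By Lemma \ref{lem:affine} again,
\[
\hat Z(\tau)\le v_\tau\big(Y_{0,\tau}-M(\tau)g\big)\le U(\tau)-D\big(M(\tau)-M(\lfloor\tau\rfloor)\big)+C\mathcal E .
\]
Since $\E M(\tau)=0$, the terms containing $D$ cancel, and $\E\hat Z(\tau)\le\E S(t_0)+C\,\E\mathcal E$.

Conversely, let $\tau=\inf\{t\ge t_0:U(t)=\tilde Z(t)\}$. Up to $\tau$, $U$ is a martingale between its jumps, so
\[
\E U(\tau)\ge\E S(t_0)-D\,\E M(\lfloor\tau\rfloor)-C\,\E\mathcal E .
\]
On $\{\lfloor\tau\rfloor=t_i\}$, the last assertion of Lemma \ref{lem:affine} gives $|D|\lesssim\kappa(t_i)\Lambda_i^2$. Thus
\[
|D\,\E M(\lfloor\tau\rfloor)|=\big|\E\big[D(M(\tau)-M(\lfloor\tau\rfloor))\big]\big|\lesssim\E\mathcal E .
\]
Moreover, $|\hat Z(\tau)-\tilde Z(\tau)|\lesssim g(\tau)|M(\tau)-M(\lfloor\tau\rfloor)|\lesssim\mathcal E$ by \eqref{eq:Phi1}. As $\tilde Z(\tau)=U(\tau)$, we obtain $\E\hat Z(\tau)\ge\E S(t_0)-C\,\E\mathcal E$. This completes the proof of Theorem \ref{thm:upper}.
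\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}
Write $T_i-T_{i-1}=\epsilon^2\xi_i$, and let $\eta_i$ be the sign of the $i$-th piece.

\smallskip
(a) Here $S(0)=0$, and $V^k_0\ge\E Z^k_m$ is at least the expected largest jump of $B^k_H$ up to $T_m\wedge1$. Let $q=\lfloor c_1\ell\rfloor$. Cut the indices between $\frac12\epsilon^{-2}$ and $\frac34\epsilon^{-2}$ into blocks of $q+1$ consecutive indices. Call a block \emph{good} if its first $q$ pieces have equal signs and $\xi_i\le2$, and its last piece has $\xi_i\ge q$. Since $\Prob(\xi\ge q)\ge e^{-Cq}$, a block is good with probability at least $\epsilon$ if $c_1$ is small. The blocks are independent and their number is of order $\epsilon^{-2}/\ell$. So, with probability tending to $1$, there is a good block and all blocks lie in the time interval $[\frac14,1]$.

On this event, let $n$ be the last index of the first good block, and let $n-q\le i<n$. The coefficient of $\epsilon\eta_i$ in $B^k_H(T_n)-B^k_H(T_{n-1})$ is a value, or an average, of $K(T_n,s)-K(T_{n-1},s)$ over $s\in[T_{i-1},T_i]$. By \eqref{eq:dtK}, these differences all have the sign of $c_H$, and their absolute value is at least $c\,q\epsilon^2(3q\epsilon^2)^{H-3/2}$. Reversing the $q$ equal signs preserves both the measure and the first good block. It changes the jump at $T_n$ by at least $c\,\epsilon q(q\epsilon^2)^{H-1/2}\ge c'\delta_k$. One of the two jumps therefore has size at least $c'\delta_k/2$, and (a) follows.

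\smallskip
(b) As $F_2$ increases with $t$,
\[
S(0)=\int_0^1\big(1+e^{-t^{2H}/2}\big)dt,\qquad V^k_0\ge\E Z^k_m\ge\int_0^1\big(1+\E\cos B^k_H(t)\big)dt-C\epsilon^2 .
\]
Fix $t$ and put $a_i=\epsilon K(\bar t,T_i)$. Then $0\le a_i\le\epsilon K(t,T_i)\lesssim\epsilon T_i^{1/2-H}$. Condition on the times, and use $|\cos a-e^{-a^2/2}|\lesssim a^4$ and Jensen's inequality. This gives
\begin{equation}\label{eq:cos}
\E\cos B^k_H(t)=\E\prod_i\cos a_i\ge\exp\Big(-\tfrac12\E\sum_ia_i^2\Big)-C\,\E\sum_ia_i^4 .
\end{equation}

Let $u(s)=\epsilon^2\sum_{i\ge1}\Prob(T_i\le s)=\E A(s)^2$ and $\rho(s)=\E(B(s)-A(s))^2$. Reflecting the current piece shows that $\E[A(s)(B(s)-A(s))]=0$. Hence $u(s)=s-\rho(s)$. Also $u(s)\lesssim s^2/\epsilon^2$, because $\Prob(T_i\le s)\le\Prob(\xi\le s/\epsilon^2)^i$ and $\Prob(\xi\le z)\lesssim z^2$. Integrating by parts, we get
\[
\E\sum_ia_i^4\lesssim\epsilon^2\int_0^1s^{2-4H}du(s)\lesssim\epsilon^2\ell+\epsilon^{8-8H}=o(\epsilon^{4-4H}).
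\]
The function $K(t,s)=c_H\int_0^{t-s}(1+z/s)^{H-1/2}z^{H-3/2}dz$ decreases in $s$, and
\[
\E\sum_ia_i^2\le\int_0^tK(t,s)^2du(s)=t^{2H}-\int_0^t\rho(s)\big(-\partial_sK(t,s)^2\big)ds .
\]
By scaling, $\rho\ge c\epsilon^2$ on $[\epsilon^2,2\epsilon^2]$. For $t\ge\frac12$, \eqref{eq:J2} gives $K(t,\epsilon^2)^2-K(t,2\epsilon^2)^2\ge c\epsilon^{2-4H}$. Thus $\E\sum_ia_i^2\le t^{2H}-c\epsilon^{4-4H}\one_{\{t\ge1/2\}}$. Inserting this in \eqref{eq:cos} proves (b).

\smallskip
(c) Consider the first excursion of $B$ from $0$ which reaches $\pm\epsilon/2$. Let $\iota$ be the map which reverses the sign of this excursion if it does not reach $\pm\epsilon$, and does nothing otherwise. It preserves $\Prob$ and leaves $A$ unchanged. By the formula for $N$ and scaling, $N\circ\iota-N=\epsilon^{2-2H}\chi$, where the law of $\chi$ does not depend on $k$ and $\Prob(\chi\ne0)=\frac12$. By Proposition \ref{prop:fbm},
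\begin{equation}\label{eq:iota}
\|B_H\circ\iota-B_H-\epsilon^{2-2H}\chi g\|_{\mathbf B^1}\lesssim\delta_k=o(\epsilon^{2-2H}).
\end{equation}
Here $S(1)=B_H(1)$, and every $W\in\mathcal P^k$ is invariant under $\iota$. Hence
\[
2\|W(1)-S(1)\|_1\ge\|B_H(1)\circ\iota-B_H(1)\|_1\ge c\epsilon^{2-2H}.
\]

(d) Choose $a>0$ with $\Prob(0<g(1)|\chi|<2\pi a)>0$. Put $\theta=a\epsilon^{2-2H}$ and
\[
F(t,\omega)=\theta\,(2t\wedge1)\big(1+\cos(\omega(t)/\theta)\big).
\]
With probability tending to $1$, $B_H$ visits $2\pi\theta\mathbb Z$ during $[\frac12,1]$. So $S(0)=2\theta-o(\theta)$. If $\tau$ is $\G_\infty$-measurable, then $\tau\circ\iota=\tau$. Average $Z(\tau)$ and $Z(\tau)\circ\iota$, and use \eqref{eq:iota} together with $|\cos z+\cos(z+w)|\le2|\cos(w/2)|$. We get
\[
\E Z(\tau)\le\theta\,\E\max_{t\le1}\,(2t\wedge1)\Big(1+\Big|\cos\frac{\chi g(t)}{2a}\Big|\Big)+o(\theta).
\]
The last expectation does not depend on $k$, and it is less than $2$ by the choice of $a$. \qed

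\subsection{How many steps are needed?}\label{sec:steps}
Let $H\ne\frac12$, and suppose that the scheme is stopped after $m=\lceil\epsilon^{-2}\rceil$ steps, as in \cite{LOR}. By the central limit theorem, $1-T_m$ has order $\epsilon$, rather than the order $\epsilon^2$ used there. The reward $F(t,\omega)=-(1-t)^H$ then gives $S(0)-V^k_0\ge c\epsilon^H$.

Conversely, $\Prob(1-T_m>j\epsilon)\le e^{-cj^2}$ by Lemma \ref{lem:mesh}. The Cauchy--Schwarz inequality gives
\[
\E\osc_{[T_m\wedge1,1]}B_H\lesssim\sum_{j\ge0}((j+1)\epsilon)^He^{-cj^2/2}\lesssim\epsilon^H .
\]
By \eqref{eq:Phi2} and the argument for \eqref{eq:Zhat}, the same bound holds for $Z^k$. Dropping the extra steps thus changes $V^k_0$ by $O(\epsilon^H)$. With Theorems \ref{thm:upper} and \ref{thm:lower}(b), the worst-case error of the shorter scheme has exact order $\epsilon^{\min(H,\,4-4H)}$. The $\epsilon^{-1}\ell$ additional steps, a vanishing fraction of the total, are what replaces the exponent $H$ by $2H$.

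\section{Appendix: Proof of Proposition \ref{prop:fbm}}

Let $R=B-\hat A$. Then $|R|\le2\epsilon$ and $R(T_n)=0$. For $f=B$ and $f=\hat A$, integration by parts gives
\[
\int_0^tK(t,s)\,df(s)=K(t,\tfrac t2)f(t)-\int_0^{t/2}\partial_sK(t,s)f(s)\,ds-\int_{t/2}^t\partial_sK(t,s)\big(f(s)-f(t)\big)ds .
\]
For $f=B$ both sides are continuous in $t$, so the identity holds for all $t$ simultaneously; see also \cite{OS}. Consequently
\begin{equation}\label{eq:err}
B_H(t)-B^k_H(t)=-\int_0^t\partial_sK(t,s)R(s)\,ds\qquad\text{for }t=T_n\le1 .
\end{equation}
By \eqref{eq:modulus}, $\sup_t|B_H(t)-B_H(\bar t)|$ is $O(\delta_k)$ in every $L^p$.

\smallskip
\emph{The case $H<\frac12$.} The path $B$ has the concave modulus of continuity $\Gamma\sqrt{u\log(e/u)}$, where $\Gamma$ has all moments. Since $\hat A$ interpolates $B$ at points which include $0$ and $t=T_n$, concavity gives $|R(s)|\le2\Gamma\sqrt{u\log(e/u)}$ with $u=\min(s,t-s)$. By \eqref{eq:J1}, the right side of \eqref{eq:err} is bounded by a constant times
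\[
\Gamma\int_0^{\epsilon^2}u^{H-1}\sqrt{\log(e/u)}\,du+\epsilon\int_{\epsilon^2}^\infty u^{H-\frac32}du\lesssim(1+\Gamma)\,\epsilon^{2H}\sqrt\ell .
\]
This proves the proposition with $N=0$.

\smallskip
\emph{The case $H>\frac12$.} Now $R=B-A$ and $|R|\le\epsilon$. The process $Q=(R^3-\epsilon^2R)/3$ is continuous, because the polynomial vanishes at $0$ and $\pm\epsilon$. Moreover $|Q|\le\epsilon^3$, and It\^o's formula gives
\[
R\,ds=dQ-(R^2-\epsilon^2/3)\,dB .
\]
Let $f$ be deterministic and $C^1$ on $[a,b]$. Integration by parts and the sub-Gaussian bound for martingales with bounded quadratic variation give, for $q\ge2$,
\begin{equation}\label{eq:poisson}
\Big\|\int_a^bfR\,ds\Big\|_q\le\epsilon^3\Big(2\sup|f|+\int_a^b|f'|\Big)+C\sqrt q\,\epsilon^2\Big(\int_a^bf^2\Big)^{1/2},
\end{equation}
where $C$ is an absolute constant.

Put $N_t=(H-\frac12)\int_t^\infty s^{-1/2-H}R(s)\,ds$ and $N=N_0$. By symmetry, $\E N=0$. Since $|R(s)|\le\min(\epsilon,\sup_{u\le s}|B(u)|)$, the variable $N^*=\int_0^\infty s^{-1/2-H}|R(s)|\,ds$ satisfies $\|N^*\|_p\lesssim\epsilon^{2-2H}$. For $t\ge\epsilon^2$, \eqref{eq:poisson} gives $\|N_t\|_q\le C\sqrt q\,\epsilon^2t^{-H}$. As $N-N_t$ is $\F_t$-measurable, $\|N-M(t)\|_q\le2\|N_t\|_q$. This proves the last two bounds of the proposition.

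By the definition of $J$, the right side of \eqref{eq:err} equals $g(t)N+E(t)$, where
\[
E(t)=-\int_0^t\partial_sJ(t,s)R(s)\,ds-g(t)N_t .
\]
For $t\le2\epsilon^2$, \eqref{eq:J1} gives $|E(t)|\lesssim\epsilon^{2H}+\epsilon^{4H-2}N^*$, which is $O(\epsilon^{2H})$ in $L^p$. For $t\ge2\epsilon^2$, restricting the integral to $[\epsilon^2,t-\epsilon^2]$ changes $E(t)$ by at most $C\epsilon^{2H}$. Call the result $E_0(t)$. By \eqref{eq:J1} and \eqref{eq:poisson},
\[
\|E_0(t)\|_q\le C\epsilon^{2H}+C\sqrt q\,\big(\epsilon^{2H}+\epsilon^2t^{H-1}\big)\le C\sqrt q\,\epsilon^{2H}.
\]
By \eqref{eq:J1} and $|R|\le\epsilon$, the function $E_0$ is Lipschitz with a deterministic constant $C\epsilon^{2H-2}$. Take a grid of mesh $\epsilon^2$ and $q=\max(p,2\ell)$. Bounding the maximum over the grid by the sum of $q$-th powers, we obtain $\|E\|_{\Bp}\lesssim\epsilon^{2H}\sqrt\ell$.

Finally, for all $t\le1$,
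\[
B_H(t)-B^k_H(t)-g(t)N=\big(B_H(t)-B_H(\bar t)\big)+E(\bar t)-\big(g(t)-g(\bar t)\big)N .
\]
The last term is $\lesssim\Delta_k^{2H-1}|N|$, whose $L^p$ norm is $\lesssim\epsilon^{2H}\ell^{2H-1}\le\delta_k$. This concludes the proof. \qed

\end{document}
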